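# Multifractality of all eigenstates of one dimensional quasicrystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every eigenstate of the Fibonacci hopping chain is critical and multifractal, at every energy of the spectrum and for any nonzero modulation. The result extends to all metallic mean chains and to almost all canonical cut-and-project chains: it holds on all large scales if and only if the continued fraction coefficients of the slope have bounded geometric means. At the gap edges of the Fibonacci chain, ground state included, we obtain the fractal dimensions exactly, with a closed form for $d_2$. We also show that blocks of three or more letters yield no new height fields for eigenstates.

---

Electronic states in quasicrystals are expected to be *critical*: neither extended nor localized, with moments that scale according to a continuous family of exponents. The standard test of this picture is the hopping model

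$$
(H\psi)(m)=t_m\psi(m+1)+t_{m-1}\psi(m-1),\tag{1}
$$

in which $t_m$ takes the values $t_a=\rho$ and $t_b=1$ in quasiperiodic order. On the Fibonacci chain, the picture is well supported by numerical work [1].

Exact multifractal spectra have been limited to one energy. Kohmoto, Sutherland and Tang [2] linked the center and the edges of the spectrum to cycles of the trace map, and Fujiwara, Kohmoto and Tokihiro [3] computed the multifractal spectrum at $E=0$. Macé, Jagannathan, Kalugin, Mosseri and Piéchon [4] wrote the $E=0$ state in the Sutherland–Kalugin–Katz (SKK) form [5], a local prefactor times the exponential of a height field. They deduced that it is multifractal on all metallic mean chains, and expected it to remain critical on other cut-and-project chains. They also asked whether heights built from longer blocks of letters describe further eigenstates.

At other energies, fractal dimensions are known from an approximate renormalization scheme for $\rho\ll1$ [6]. The rigorous theory, developed mainly for the on-site model, gives power-law bounds on the solutions [7,8] and a detailed description of the spectrum [9]. Power-law bounds, however, are also satisfied by Bloch waves. Criteria for multifractality exist for products drawn from a fixed finite set of matrices [10], but at a general energy the matrices change from one scale to the next. To our knowledge, multifractality throughout the spectrum has not been proved for any $\rho$.

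In this article we prove it for all $\rho\neq1$. Part I treats arbitrary energies and arbitrary canonical cut-and-project chains. Part II gives the exact dimensions at the gap edges of the Fibonacci chain and answers the question on height fields. Technical steps are collected in the appendices.

## I. Eigenstates of Sturmian chains and their multifractality

### A. The chains and their transfer matrices

Given positive integers $n_1,n_2,\dots$, define the words

$$
w_{-1}=b,\qquad w_0=a,\qquad w_{k+1}=w_k^{\,n_{k+1}}w_{k-1},
$$

of lengths $L_k$. They converge to a Sturmian word $w_\infty$, in which $b$ has frequency $\beta=[0;n_1+1,n_2,\dots]$, the *slope*. Constant $n_k$ give the metallic mean chains, and $n_k=1$ gives the Fibonacci chain.

Let $\Omega$ be the set of two-sided sequences $u$ all of whose finite subwords occur in $w_\infty$, and let $S$ be the shift. We use the following standard facts [11].

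1. Every subword of $w_\infty$ occurs in every $u\in\Omega$ with bounded gaps (minimality).
2. For $k\ge1$, $w_{k-1}$ is a prefix of $w_k$. The words $w_kw_{k-1}$ and $w_{k-1}w_k$ differ only in their last two letters.
3. Every $u$ is a concatenation of *tiles of level $k$*, long ($w_k$) and short ($w_{k-1}$). Short tiles are isolated, and long tiles come in runs of $n_{k+1}$ or $n_{k+1}+1$. Read in these tiles, $w_{k+r}$ is the $r$th word built from $n_{k+1},n_{k+2},\dots$.
4. $\Omega$ contains two sequences $u^\pm$ that differ only by a *phason flip* $ba\leftrightarrow ab$ at positions $-1,0$.

Fix $\rho>0$, $\rho\ne1$, and set $t_m=t_{u_m}$. The spectrum $\Sigma$ of $H$ does not depend on $u$. By an *eigenstate* we mean any nonzero solution of $H\psi=E\psi$ with $E\in\Sigma$.

The vector $\Psi(m)=(\psi(m),\,t_{m-1}\psi(m-1))$ obeys

$$
\Psi(m+1)=T_{u_m}\Psi(m),\qquad T_c=\begin{pmatrix}E/t_c&-1/t_c\\ t_c&0\end{pmatrix}.
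$$

Let $M_k$ be the transfer matrix across $w_k$, so that $M_{k+1}=M_{k-1}M_k^{n_{k+1}}$. Put $x_k=\operatorname{tr}M_k$ and $z_k=\operatorname{tr}M_{k-1}M_k$. The group commutator $[M_k,M_{k-1}]$ has a trace independent of $k$, which is the invariant of the trace map [12]:

$$
\operatorname{tr}[M_k,M_{k-1}]-2=x_k^2+x_{k-1}^2+z_k^2-x_kx_{k-1}z_k-4=J,\qquad J=(\rho-1/\rho)^2.\tag{2}
$$

The commutator therefore has eigenvalues $\rho^{\pm2}$.

For $E\in\Sigma$, the traces $x_k$ and $z_k$ are bounded by a constant depending only on $\rho$. This is known for the on-site model [13], and Appendix A proves it for the model (1).

### B. Fractal dimensions and the main result

For a region $\mathcal R$ of $L$ consecutive sites and $q\ge0$, define

$$
\chi_q=\frac{\sum_{m\in\mathcal R}|\psi(m)|^{2q}}{\big(\sum_{m\in\mathcal R}|\psi(m)|^2\big)^q}=L^{-\tau_q},\qquad d_q=\frac{\tau_q}{q-1},
$$

with $\chi_0=L$. We keep $L$ finite, so no limit is assumed to exist. For $0\le q_0<q_1$, $0<\theta<1$ and $q=\theta q_0+(1-\theta)q_1$, let

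$$
\Delta=\tau_q-\theta\tau_{q_0}-(1-\theta)\tau_{q_1}.
$$

Hölder's inequality gives $\Delta\ge0$. Multifractality is the property that $\Delta$ stays positive as $L\to\infty$.

**Theorem 1.** *(a) Suppose that*

$$
\sup_k\,(n_1n_2\cdots n_k)^{1/k}<\infty.\tag{3}
$$

*Then there are $c>0$ and $L_*$, depending only on $\rho,\beta,q_0,q_1,\theta$, such that $\Delta\ge c$ for every $u\in\Omega$, every eigenstate and every region with $L\ge L_*$.*

*(b) If (3) fails, there is a sequence of lengths $L\to\infty$ along which $\Delta\to0$ whenever $q_0>0$, uniformly over eigenstates and regions.*

Condition (3) holds for all metallic means and, by Khinchin's theorem, for almost every slope.

The dimension $d_q$ is the slope of the chord of $\tau$ between $1$ and $q$. Moreover $d_0=1$ and $d_q\ge0$. Hence part (a) gives, for $0<q<q'$ different from $1$ and all large $L$,

$$
c'\le d_{q'}\le d_q-c'\le1-2c',\tag{4}
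$$

with $c'>0$ independent of the state. Every eigenstate is thus critical, and its dimensions decrease strictly with $q$.

The multifractal spectrum follows in the usual way. Any sequence of growing regions has a subsequence along which $\tau_q$ converges for all $q>0$, and the limit is strictly concave. Wherever it has a derivative $\alpha_q$, Chebyshev's inequality shows that the weights $|\psi|^{2q}$ concentrate on sites of probability $L^{-\alpha_q+o(1)}$. There are therefore $L^{f(\alpha_q)+o(1)}$ such sites, with $f(\alpha_q)=q\alpha_q-\tau_q$. By strict concavity, uncountably many distinct $\alpha_q$ occur.

We prove part (a) in the next three subsections, and part (b) in Appendix B. In the notation $\lesssim$ and $\asymp$, constants depend only on $\rho$ and on the exponents. In particular, they do not depend on $E$, $k$ or the slope.

### C. The partition function of a tile

For a word $w$, a nonzero $v\in\mathbb C^2$ and $p\ge0$, set

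$$
Z_p(w,v)=\sum_{m=0}^{|w|-1}|\Psi(m)|^p,
$$

where $\Psi$ is propagated along $w$ from $\Psi(0)=v$. As a function of $v$, it is homogeneous of degree $p$ and satisfies

$$
Z_p(w,v+v')\le2^p\,[Z_p(w,v)+Z_p(w,v')].\tag{5}
$$

Each level $k\ge1$ carries a Euclidean norm, $\|v\|_k^2=Z_2(w_kw_k,v)$. We claim that this one norm controls every moment:

$$
Z_p(w_kw_k,v)\asymp g_{k,p}\|v\|_k^p,\qquad \|M_kv\|_k\asymp\|M_{k-1}v\|_k\asymp\|v\|_k,\tag{6}
$$

where $g_{k,p}$ does not depend on $v$. The proof extends Gordon's use of the Cayley–Hamilton identity, as applied to these chains in [8,13].

The case $p=0$ is trivial, so let $p>0$. Write $A=M_k$, $B=M_{k-1}$ and $F(v)=Z_p(w_k,v)$. Let $Q(v)=F(v)+F(Av)$ be the partition function of $w_kw_k$.

The identity $A^2=x_kA-1$ and (5) give $Q(Av)\lesssim Q(v)$. By fact 2,

$$
F(Bv)\le Z_p(w_{k-1}w_k,v)\lesssim Z_p(w_kw_{k-1},v)\le Q(v),
$$

since the two middle sums differ only in their last terms, by a bounded factor. In particular $F(BAv)\lesssim Q(v)$. The identity

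$$
AB=-BA+x_kB+x_{k-1}A+(z_k-x_kx_{k-1})
$$

then gives $F(ABv)\lesssim Q(v)$. Hence $Q(Bv)\lesssim Q(v)$.

Take first $p=2$. In a real orthonormal basis for $\|\cdot\|_k$, the pair $(A,B)$ then lies in the compact set

$$
\mathcal K=\{(A,B)\in SL_2(\mathbb R)^2:\ \|A\|,\|B\|\le C(\rho),\ \operatorname{tr}[A,B]=2+J\}.
$$

A matrix of $SL_2(\mathbb R)$ and its inverse have equal norms, so the second part of (6) follows.

Since $J\ne0$, no pair in $\mathcal K$ has a common eigenvector. By compactness, $|\det(v,Av)|+|\det(v,Bv)|$ is bounded below on unit vectors. Thus every unit vector is a combination of $v$, $Av$ and $Bv$ with bounded coefficients. This proves the following statement.

> $(\ast)$ Let a positive function be homogeneous of degree $p$, satisfy (5), and grow by at most a bounded factor under both matrices of a pair in $\mathcal K$. Then its values on the unit sphere agree up to a bounded factor.

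Applying $(\ast)$ to $Q$ completes the proof of (6).

We can now coarse-grain the wavefunction. Let $k\ge2$. Let $W$ be a piece of the chain made of at least four whole tiles of level $k$, possibly with a partial tile at each end. If $v_j$ is the value of $\Psi$ at the start of the $j$th whole tile, then

$$
Z_p(W,v)\asymp g_{k,p}\sum_j\|v_j\|_k^p.\tag{7}
$$

For the upper bound, each tile is a prefix of $w_kw_k$, and the initial vectors of adjacent tiles have comparable norms. For the lower bound, call four consecutive tiles a *quartet*. One of its first two tiles is long, and is followed by $w_k$ or by $w_{k-1}w_k$, which begins with $w_k$. Each quartet therefore contains a copy of $w_kw_k$ starting at a tile boundary, to which (6) applies. Summing over quartets counts each tile at most four times.

### D. Absence of flat solutions

The next statement, proved with the phason flip, is the source of multifractality.

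> Attach to the letters of any Sturmian sequence two matrices $A,B\in SL_2(\mathbb R)$ with $\operatorname{tr}[A,B]>2$. Then no solution $v_m\in\mathbb C^2$ of the transfer recursion satisfies $1\le|v_m|\le\Lambda$ for all $m\ge0$, with $\Lambda$ finite.

Suppose that one does. By minimality, limits of its translates provide a solution with the same bounds on the whole of every $u\in\Omega$. Let $V(u)$ be the space of real solutions bounded on $\mathbb Z$, with the supremum norm. There are two cases.

* All solutions are bounded on some half-line of some $u$. Then the transfer matrices of all subwords are uniformly bounded, and $\dim V(u)=2$ for every $u$.
* Otherwise $\dim V(u)=1$ for every $u$, and $V(u)$ is spanned by a solution bounded away from zero.

In both cases, a real solution that is bounded on one half-line belongs to $V(u)$.

We first show that the norm can be read at either end of the chain:

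$$
\|v\|_\infty=\limsup_{m\to+\infty}|v_m|=\limsup_{m\to-\infty}|v_m|,\qquad v\in V(u).\tag{8}
$$

Choose $m_i\to+\infty$ with $S^{m_i}u\to u$. Along a subsequence, translation by $m_i$ converges pointwise to a linear map $U$ of $V(u)$. It satisfies

$$
\|Uv\|_\infty\le\limsup_{m\to+\infty}|v_m|\le\|v\|_\infty .
$$

In dimension two, $U$ preserves the Wronskian, hence area, so it maps the unit ball onto itself. In dimension one, $U$ is a scalar, and $\inf_m|(Uv)_m|\ge\inf_m|v_m|>0$ forces $|U|\ge1$. In both cases $U$ is an isometry, which gives (8) at $+\infty$. The other end is treated in the same way.

Now take $v\in V(u^+)$. Continue its left half along $u^-$ to obtain $v'\in V(u^-)$. Continue the right half of $v'$ backwards along $u^+$ to obtain $v''\in V(u^+)$. By (8), the map $v\mapsto v''$ is an isometry of $V(u^+)$. On the value at site $-1$, it acts as the commutator $(AB)^{-1}BA$. This matrix has no eigenvalue of modulus one, a contradiction.

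### E. Accumulation over scales

Put $p_i=2q_i$ and $p=2q$, and define

$$
\mathcal A(w,v)=\frac{Z_p(w,v)}{Z_{p_0}(w,v)^\theta Z_{p_1}(w,v)^{1-\theta}}\le1 .
$$

Let $\mathcal A_k$ be its supremum over $v\ne0$ and $w\in\{w_k,w_{k-1}\}$.

Let $W$ consist of whole tiles of level $k$, and let $P_i(j)$ be the fraction of $Z_{p_i}(W,v)$ carried by tile $j$. Summing over tiles gives

$$
\mathcal A(W,v)\le\mathcal A_k\sum_jP_0(j)^\theta P_1(j)^{1-\theta}\le\mathcal A_k.\tag{9}
$$

No constant is lost here, so $\mathcal A_k$ is nonincreasing. We now show that it contracts.

> For any sequence of bounds $\bar n_1,\bar n_2,\dots$, there are $r\ge4$ and $\delta>0$ such that, for all $k\ge2$ and $E\in\Sigma$,
> $$
> n_{k+i}\le\bar n_i\ \ (1\le i\le r)\quad\Longrightarrow\quad\mathcal A_{k+r}\le(1-\delta)\mathcal A_k.\tag{10}
> $$

Let $W$ be $w_{k+r}$ or $w_{k+r-1}$, with any initial vector. Suppose that every quartet $I$ of $W$ satisfies

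$$
\tfrac12\le P_1(I)/P_0(I)\le2.\tag{11}
$$

By (6) and (7), this ratio is comparable to a number independent of $I$ times $\|v_j\|_k^{p_1-p_0}$, for any $j\in I$. After normalization we therefore have $1\le\|v_j\|_k\le\Lambda$ on all tiles of $W$, with $\Lambda=\Lambda(\rho,p_0,p_1)$.

Suppose this occurs for arbitrarily large $r$, under the hypothesis of (10). Pass to a subsequence along which the pair in $\mathcal K$ converges, the initial vector converges, and each $n_{k+i}$ becomes constant. By fact 3, the limit is a solution along an infinite Sturmian word with norms in $[1,\Lambda]$. Section I D excludes this.

Hence we can fix $r$ so that (11) always fails for some quartet $I$. The word $W$ has at most $\prod_{i\le r}(\bar n_i+1)$ tiles. By (6) and (7), both $P_0(I)$ and $P_1(I)$ then exceed a fixed positive number. Apply Hölder's inequality on $I$ and the arithmetic-geometric mean inequality elsewhere:

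$$
1-\sum_jP_0(j)^\theta P_1(j)^{1-\theta}\ \ge\ \theta P_0(I)+(1-\theta)P_1(I)-P_0(I)^\theta P_1(I)^{1-\theta}.
$$

Since (11) fails, the right side is at least some fixed $\delta>0$. With (9), this proves (10).

It remains to count the levels at which (10) applies. Condition (3) is equivalent to $\log L_K\le\Gamma K$ for some $\Gamma$ and all $K$, because $\prod_{l\le K} n_l\le L_K\le2^K\prod_{l\le K} n_l$.

Choose $\bar n_i=\exp(2^{i+1}\Gamma)$. At most $2^{-i-1}K$ indices $l\le K$ have $n_l>\bar n_i$. Summing over $i$, the hypothesis of (10) fails for at most $K/2$ levels $k\le K-r$. Among the other levels $k\ge2$ in this range, we can select at least $K/(2r)-2$ with mutual distances at least $r$. Thus

$$
\mathcal A_K\le(1-\delta)^{K/(2r)-2}.
$$

Given a region $\mathcal R$, let $K$ be the largest level with $5L_K\le L$. The sum of $|\psi|^p$ over $\mathcal R$ is comparable to the sum of $|\Psi|^p$ over $\mathcal R$ without its first site. That piece contains at least four whole tiles of level $K$, and by (7) its partial tiles can be dropped at the cost of a bounded factor. The same holds for $p_0$ and $p_1$. Equation (9) then gives

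$$
L^{-\Delta}\lesssim\mathcal A_K.
$$

Since $\log L\le\log5+\Gamma(K+1)$, Theorem 1(a) follows.

## II. Exact dimensions and height fields

### A. The gap edges of the Fibonacci chain

We now take $n_k=1$ and write $\varphi=(1+\sqrt5)/2$. Let $E$ be an endpoint of a gap of $\Sigma$, the two extreme energies included.

Appendix C shows that, after changes of sign of the $M_k$, the traces $x_k$ converge to the two-cycle $x,y,x,y,\dots$ of Ref. [2]. This cycle is given by

$$
x+y=xy=s,\qquad s=\tfrac12\Big(3+\sqrt{25+4J}\Big)>4.\tag{12}
$$

Let $(A,B)\in\mathcal K$ be a limit point of $(M_k,M_{k-1})$ along even $k$, in the orthonormal bases of Sec. I C. Then $\operatorname{tr}A=x$ and $\operatorname{tr}B=\operatorname{tr}AB=y$. Two inflations turn this pair into $(ABA,BA)$, which has the same three traces. There is consequently a matrix $G\in SL_2(\mathbb R)$ (Appendix D) such that

$$
ABA=GAG^{-1},\qquad BA=GBG^{-1}.\tag{13}
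$$

On pairs of even continuous functions on $\mathbb R^2$, homogeneous of degree $p$, define

$$
\mathcal L_p(f,g)=\big(f\circ G+g\circ AG+f\circ BAG,\ \ f\circ G+g\circ AG\big).
$$

This operator takes the place of the generalized inflation matrix of Ref. [4]. Let $\omega_p$ be its spectral radius for the supremum norm on the unit circle.

**Theorem 2.** *For every eigenstate at a gap edge of the Fibonacci chain, and $q>0$, $q\neq1$,*

$$
\lim_{L\to\infty}d_q=\frac{\log(\omega_2^{\,q}/\omega_{2q})}{(q-1)\log\varphi^2}.\tag{14}
$$

*The numbers $\omega_2,\omega_4>1$, which determine $d_2$, are given by*

$$
\omega_2+\frac1{\omega_2}=2s-1,\qquad
\omega_4+\frac1{\omega_4}=\frac{R+\sqrt{R^2-48s-24}}2,\qquad R=2s^2-2s-3.\tag{15}
$$

To prove (14), set $\chi^{(k)}=g_{k,2q}/g_{k,2}^{\,q}$. With $K$ as in Sec. I E, a region meets a bounded number of tiles of level $K$. Hence $\chi_q\asymp\chi^{(K)}$ and $L\asymp\varphi^K$.

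Apply (6) and (7) to the word $w_{k+2t}w_{k+2t}$, cut into tiles of level $k$. For any initial vector,

$$
\frac{\chi^{(k+2t)}}{\chi^{(k)}}\asymp\frac{\sum_j\|v_j\|_k^{2q}}{\big(\sum_j\|v_j\|_k^2\big)^q}.\tag{16}
$$

Fix $t$ and let $k\to\infty$ along the subsequence defining $(A,B)$. The sums tend to the partition functions $Z_p(w_{2t}w_{2t},v)$ of the chain with $T_a=A$ and $T_b=B$.

For that chain $M_{2t}=G^tAG^{-t}$ and $M_{2t-1}=G^tBG^{-t}$. Put $f_t(e)=Z_p(w_{2t},G^te)$ and $g_t(e)=Z_p(w_{2t-1},G^te)$. The relations $w_{2t+1}=w_{2t}w_{2t-1}$ and $w_{2t+2}=w_{2t+1}w_{2t}$ give

$$
(f_t,g_t)=\mathcal L_p^t\big(|\cdot|^p,|\cdot|^p\big).
$$

The operator is positive and $g_t\le f_t$, so $\|\mathcal L_p^t\|=\max_{|e|=1}f_t(e)$.

The argument of Sec. I C also applies to this chain. It shows that $Z_p(w_{2t}w_{2t},G^te)=f_t(e)+f_t(Ae)$ satisfies the hypotheses of $(\ast)$ as a function of $e$, uniformly in $t$. It is therefore comparable to $\|\mathcal L_p^t\|$ for every unit vector $e$.

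Two limit pairs are conjugate by some matrix $P$, and $(\ast)$ applied to $|Pv|$ bounds the condition number of $P$. The choice of limit pair thus affects only constants. For all sufficiently large even $k$, (16) becomes

$$
\chi^{(k+2t)}/\chi^{(k)}\asymp\|\mathcal L_{2q}^t\|\big/\|\mathcal L_2^t\|^q,
$$

with constants independent of $t$. Iterating in $k$ and then letting $t\to\infty$ proves (14).

For even $p$, the function $|\cdot|^p$ is a polynomial. Hence $\omega_p$ is the spectral radius of $\mathcal L_p$ on pairs of homogeneous polynomials, a space of dimension $2(p+1)$. This reduction is familiar from the theory of the $p$-radius [14]. Appendix D computes the eigenvalues and obtains (15).

Two limits provide checks. As $\rho\to1$ we find $\omega_2\to\varphi^4$ and $\omega_4\to\varphi^6$, so that $d_2\to1$, the value for a Bloch wave. As $\rho\to0$ we find $\omega_2^2/\omega_4\to2$, so that $d_2\to\log2/\log\varphi^2$, the leading term of the perturbative theory [6].

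### B. Which height fields describe eigenstates?

We return to an arbitrary irrational slope. A *height field* is a real function $h$ whose increment $h(m+1)-h(m)$ depends only on $m$ modulo some $N$, and on the letters within a fixed distance of $m$. This includes all arrow fields on blocks of $N$ letters.

An SKK state has the form

$$
\psi(m)=C(S^mu,\,m\bmod N)\,e^{h(m)},
$$

with $C$ continuous on $\Omega\times\mathbb Z_N$. We have absorbed the constant $\kappa$ of Ref. [4] into $h$. The two-letter height of that reference is $h_2(m)=\sum_{0\le l<m}(-1)^l\,\mathbf 1[u_l=a]$, extended to $m<0$ by the same increments.

**Theorem 3.** *If an eigenstate has the SKK form, then $h=\pm h_2\log\rho+O(1)$. The ground state never has the SKK form.*

The second statement was inferred in Ref. [4] from numerical data near $\rho=1$.

The sequences of $\Omega$ are parametrized by a phase $\phi$, through $\mathbf 1[u_m=b]=\beta+\sigma_m-\sigma_{m+1}$. Here $\sigma_m=\{\phi+m\beta\}-\frac12$, with either one-sided value at the discontinuities. The flipped pair $u^\pm$ corresponds to $\phi=\pm0$.

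A function of finitely many letters is a step function of $\phi$ with jumps in $\beta\mathbb Z$ modulo $1$. It is therefore a constant plus a finite combination of the $\sigma_j$, with coefficients summing to zero. It follows that

$$
h(m)=\bar h\,m+\sum_{0\le l<m}c_l\sigma_l+O(1),\tag{17}
$$

where $c_l$ has period $N$ and mean zero. For $h_2$ one finds $\bar h=0$ and $c_l=-2(-1)^l$.

For an SKK eigenstate we can write $\Psi(m)=e^{h(m)}\mathbf C(S^mu,m)$ with $\mathbf C$ continuous. The shift on $\Omega\times\mathbb Z_N$ is minimal, because $N\beta$ is irrational. By continuity, this formula gives a solution on every sequence and for every residue $i$ assigned to site $0$. The zero set of $\mathbf C$ is closed and invariant, hence empty.

The sum in (17) is $o(m)$. By (6) and (7), adjacent quartets of any level carry comparable weights, so $\bar h=0$. The Denjoy–Koksma inequality for the rotation by $N\beta$ then shows that $h$ is bounded along sequences tending to $+\infty$ and to $-\infty$.

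Consider the solutions $\Psi^\pm$ on $u^\pm$, with residue $i$. Normalize their heights to agree far to the left. Only $\sigma_0$ differs between the two sequences, so $h^-=h^++c_i$ far to the right.

On each side of the flip, $\det(\Psi^+,\Psi^-)$ is constant. It tends to zero along the sequences just described, because the two prefactors approach each other. The solutions are therefore proportional on each side. Comparing prefactors gives $\Psi^-=\Psi^+$ on the left and $\Psi^-=e^{c_i}\Psi^+$ on the right.

Thus $\Psi^+(-1)$ is an eigenvector of $(T_aT_b)^{-1}T_bT_a$ with eigenvalue $e^{c_i}$. By (2), $c_i=\pm2\log\rho$.

This matrix has only two eigenlines, so two of any three consecutive residues select the same one. For $d=1$ or $d=2$, the set of $(u,i)$ where $\mathbf C(u,i)$ and $\mathbf C(u,i+d)$ are parallel is then nonempty. Being closed and invariant, it is the whole space. Hence $c_{i+2}=c_i$. Since the mean is zero, $c_l=\pm2(-1)^l\log\rho$, and (17) gives the first statement.

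The ground state is $(-1)^m$ times a positive solution at $E=\max\Sigma$. If it had the SKK form, the residues $0$ and $1$ would give two independent nonnegative solutions $\psi,\psi'$ on $u^+$, which are strictly positive by (1). The increments of $\psi'/\psi$ equal a nonzero Wronskian divided by $t_m\psi(m)\psi(m+1)$. They have a fixed sign, and stay away from zero along sequences tending to both ends. The ratio would then take negative values, which is impossible.

## III. Discussion and Conclusions

We have shown that multifractality, previously established at $E=0$, is a property of the entire spectrum, and that (3) is the exact condition on the slope for it to hold on all large scales. No explicit form of the wavefunction is needed. Bounded traces keep all scales in one compact family, while the commutator produced by a phason flip prevents the state from becoming flat.

The same proofs apply to the on-site model with potentials $V_a\ne V_b$. One uses $T_c=\begin{pmatrix}E-V_c&-1\\1&0\end{pmatrix}$ and defines $\rho$ by $\rho-1/\rho=V_a-V_b$. The induction of Appendix A then starts from $\operatorname{tr}T_a^{-1}T_b=2$.

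Several questions remain. The constant $c$ of Theorem 1 comes from compactness, and we have no estimate of it as $\rho\to1$. We have not determined the full set of energies at which $d_q$ converges. Theorem 3 identifies the only possible height field, but not the energies at which it occurs. Finally, our method relies on transfer matrices and does not address the Penrose or Ammann–Beenker tilings.

## Appendix A: Boundedness of the traces

Energies with a polynomially bounded solution are dense in $\Sigma$ [15], so it suffices to bound the traces at such an energy.

Consider in succession the pairs of words $(w_k,\,w_k^jw_{k-1})$, for $0\le j\le n_{k+1}$. Up to order, the last pair of level $k$ is the first pair of level $k+1$. The chain is a concatenation of the two words of any pair, and both recur with bounded gaps.

We claim that in each pair, at least one transfer matrix has $|\operatorname{tr}|\le2$. This holds for $(a,b)$, because $|E|\le2\max(t_a,t_b)$.

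At a first failure we would have two matrices $X,Y$ with $|\operatorname{tr}X|,|\operatorname{tr}Y|>2$ and $|\operatorname{tr}X^{-1}Y|\le2$. Their expanding eigenvectors are independent by (2). In that basis, and up to signs,

$$
X=\begin{pmatrix}\mu&\xi\\0&1/\mu\end{pmatrix},\qquad Y=\begin{pmatrix}1/\nu&0\\ \xi'&\nu\end{pmatrix},\qquad\mu,\nu>1 .
$$

From $\operatorname{tr}X^{-1}Y=\mu\nu+(\mu\nu)^{-1}-\xi\xi'\le2$ we get $\xi\xi'>0$, and we may take both positive.

The form $\Phi(v)=v_1v_2$ increases by $\xi v_2^2/\mu$ under $X$, and by $\xi'v_1^2/\nu$ under $Y$. Cut the chain into blocks with a fixed number of factors, each block containing both $X$ and $Y$. Across such a block $P$ the increase is a positive definite form. Hence, for real $v\ne0$,

$$
\Phi(Pv)-\Phi(v)>\epsilon\,\big(|\Phi(v)|+|\Phi(Pv)|\big),
$$

with a fixed $\epsilon>0$. Every nonzero solution then grows exponentially in at least one direction, a contradiction.

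If $|x_k|>2$, the claim for $j=0,1$ gives $|x_{k-1}|,|z_k|\le2$, and (2) bounds $x_k$. All $x_k$ are thus bounded in terms of $\rho$, and (2) then bounds $z_k$.

## Appendix B: Slopes with large continued fraction coefficients

Let $M\in SL_2(\mathbb R)$ have spectral radius $e^\gamma$, and set $v_j=M^jv$. For any norm, any $n\ge1$ and $p>0$,

$$
\sum_{j=0}^n\|v_j\|^p\asymp\ell\max_{0\le j\le n}\|v_j\|^p,\qquad\ell=1+\min(n,1/\gamma).\tag{B1}
$$

For the lower bound, let the maximum occur at $j$. In at least one direction there are $n/2$ or more further indices. In that direction, for $1\le i\le\min(n/4,1/\gamma)$,

$$
v_j=\operatorname{tr}(M^i)\,v_{j\pm i}-v_{j\pm2i},\qquad|\operatorname{tr}M^i|\le2e .
$$

Take $p$th powers of norms, sum over $i$, and add the term $j$ itself.

The upper bound with $n+1$ in place of $\ell$ is trivial. If $\gamma>0$ we may assume $\operatorname{tr}M>0$, and then

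$$
v_j=\frac{\sinh((n-j)\gamma)\,v_0+\sinh(j\gamma)\,v_n}{\sinh n\gamma}.
$$

This gives $\|v_j\|\le e^{-j\gamma}\|v_0\|+e^{-(n-j)\gamma}\|v_n\|$, which completes the proof of (B1).

Now apply (7) to $w_{k+1}w_{k+1}$, with $\|v\|_{k+1}=1$. The initial vectors of its tiles are $M_k^jv$ and $M_k^jM_{k+1}v$, for $0\le j\le n_{k+1}$. By (6) and (B1),

$$
g_{k+1,p}\asymp g_{k,p}\,\ell_k\,\lambda_k^{\,p},
$$

where $\ell_k$ and $\lambda_k$ do not depend on $p$. For $p_0>0$, both factors cancel in

$$
\Delta_k=\theta\log g_{k,p_0}+(1-\theta)\log g_{k,p_1}-\log g_{k,p},
$$

so $\Delta_{k+1}=\Delta_k+O(1)$. Also $\Delta_2\le\log(2L_2)+O(1)$, because $\mathcal A(w,v)\ge1/|w|$.

A region of length $L=5L_K$ meets a bounded number of tiles of level $K$. For such a region, (7) gives

$$
\Delta\log L=\Delta_K+O(1)\le\log L_2+O(K).
$$

If (3) fails, then $K/\log L_K\to0$ along a subsequence. This proves Theorem 1(b).

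## Appendix C: The traces at a gap edge

For the on-site model, gap edges are analyzed through the trace map in [9]. We give a direct argument that covers the model (1).

We use standard facts on an energy $E'$ in a gap [16]. The directions $\ell^\pm(u,E')$ of $\Psi(0)$, for the solutions decaying at $\pm\infty$, are distinct and jointly continuous. The decay is exponential, uniformly in $u$. The direction $\ell^+$ depends only on the right half of $u$. As $E'$ increases, $\ell^+$ and $\ell^-$ rotate strictly monotonically in opposite senses.

**Signs of the traces.** Let $E$ be a right endpoint of a gap, the other case being symmetric. Fix $E_0<E_1$ in the gap. By monotonicity and compactness, the angle between $\ell^-(u,E')$ and $\ell^+(u,E_0)$ is bounded below, for all $u$ and all $E'\in[E_1,E)$. Let $\lambda$ be a nonzero linear form vanishing on $\ell^+(w_\infty,E_0)$.

The Fibonacci chain contains the word $w_kw_kw_{k-1}w_k=w_k^3w_{k-3}w_{k-2}$. Each of the four boundaries of the three copies of $w_k$ is followed by $w_{k-3}$. Let $\lambda_0,\dots,\lambda_3$ be the values of $\lambda(\Psi)$ at these points, for the solution decaying at $-\infty$. For large $k$, $|\lambda_j|$ is comparable to $|\Psi|$ at these points throughout $[E_1,E)$, and

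$$
x_k=\frac{\lambda_0+\lambda_2}{\lambda_1}=\frac{\lambda_1+\lambda_3}{\lambda_2}.
$$

At $E_1$, the ratios $|\lambda_{j+1}/\lambda_j|$ diverge with $k$. Hence $|x_k(E_1)|\to\infty$, and $\lambda_2/\lambda_1$ and $\lambda_3/\lambda_2$ both have the sign of $x_k$. Thus $\lambda_1\lambda_3>0$ at $E_1$, and by continuity on all of $[E_1,E)$. It follows that $x_k$ has a constant sign $\epsilon_k$ on this interval.

The trace map is $x_{k+1}=x_kx_{k-1}-x_{k-2}$. At $E_1$, choose $k$ with $|x_k|\ge|x_{k-2}|$, so large that $|x_j|>2$ for all $j\ge k-2$. The recursion then makes $|x_j|$ increase from $j=k$ on. Hence $\epsilon_{j+1}=\epsilon_j\epsilon_{j-1}$ for large $j$.

We may therefore replace $M_k$ by $\epsilon_kM_k$ for large $k$. This changes neither the recursion nor any norm, and makes the traces positive on $[E_1,E)$.

**Convergence.** With $D_k=x_{k+1}-x_{k-1}$, the trace map gives

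$$
x_{k+2}+x_{k-2}=(x_k-1)(x_{k+1}+x_{k-1}),\qquad D_{k+1}+D_{k-1}=(x_k+1)D_k .
$$

The first identity shows that $x_k>1$ on $[E_1,E)$ for large $k$, so $x_k\ge1$ at $E$. The second then yields

$$
|D_{k+1}|+|D_{k-1}|-2|D_k|\ge(x_k-1)|D_k|\ge0 .
$$

At $E$ the sequence $|D_k|$ is convex and bounded. It therefore converges, and $(x_k-1)|D_k|\to0$. A nonzero limit would force $x_k\to1$ and hence $D_k\to0$, which is absurd. So $D_k\to0$.

Every limit point $(x,y)$ of $(x_k,x_{k-1})$ now satisfies $x+y=xy=s$. Equation (2) reads $s^2-3s-4=J$, which gives (12). Since $x_{k+2}-x_k\to0$, the even and odd subsequences both converge.

## Appendix D: The eigenvalues $\omega_2$ and $\omega_4$

Two pairs in $SL_2(\mathbb R)$ with the same three traces and $J\ne0$ are conjugate by a real matrix [17]. This gives a real solution $G$ of (13). The relations can be rewritten as

$$
BAG=GB,\qquad AGB=GA,\qquad B=G^{-1}A^{-1}GA .
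$$

They show that $G$, $AG$, $GA$ and $GB$ are all conjugate.

Put $\zeta^2=(\operatorname{tr}G)^2/\det G$. The commutator trace identity in (2), applied to $A$ and $G/\sqrt{\det G}$, gives $y+2=x^2+(2-x)\zeta^2$. Since $x\ne2$ and $xy=x+y$, we get $\zeta^2=s+1>0$. We can thus normalize $\det G=1$ and take $\zeta=\operatorname{tr}G$.

The identity $\operatorname{tr}XY+\operatorname{tr}X^{-1}Y=\operatorname{tr}X\operatorname{tr}Y$ then yields

$$
\operatorname{tr}(G\,GB)=\operatorname{tr}(AG\,GA)=x+1,\qquad\operatorname{tr}(AG\,G)=\operatorname{tr}(GB\,GA)=y+1 .
$$

On homogeneous polynomials of degree $p$, composition with $X\in SL_2(\mathbb R)$ has determinant $1$ and trace $U_p(\operatorname{tr}X)$. Here $U_2(z)=z^2-1$ and $U_4(z)=z^4-3z^2+1$. The operator $\mathcal L_p$ is a product of block triangular maps with such compositions on the diagonal, so $\det\mathcal L_p=1$. Its inverse is

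$$
\mathcal L_p^{-1}(f,g)=\big((f-g)\circ(GB)^{-1},\ \ g\circ(AG)^{-1}-(f-g)\circ(GA)^{-1}\big).
$$

The pairs $(f\circ A-f,\ f\circ B-f)$ form an invariant subspace, on which $\mathcal L_p$ acts by $f\mapsto f\circ G$. This subspace has dimension $p+1$. Indeed, one of $A,B$ is hyperbolic since $s>4$, and its only invariant polynomials are multiples of $(v_1v_2)^{p/2}$ in its eigenbasis. The other matrix does not preserve these, as it is neither diagonal ($J\ne0$) nor antidiagonal ($xy\ne0$) in that basis.

The quotient map $\bar{\mathcal L}$ therefore acts in dimension $p+1$ and has determinant $1$. Reading off the diagonal blocks, and subtracting the contribution of the subspace, gives

$$
\operatorname{tr}\bar{\mathcal L}^{\pm1}=2U_p(\zeta),\qquad\operatorname{tr}\bar{\mathcal L}^{\pm2}=2\,[U_p(s-1)+U_p(x+1)+U_p(y+1)].
$$

For $p\le4$ these data determine the characteristic polynomial.

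For $p=2$ the first trace is $2s$, and the polynomial is $(\omega-1)\big(\omega^2-(2s-1)\omega+1\big)$.

For $p=4$ the two traces are $2s^2-2s-2$ and $4s^4-8s^3-8s^2-12s-6$. The polynomial is

$$
(\omega-1)(\omega^2-\xi_+\omega+1)(\omega^2-\xi_-\omega+1),\qquad\xi_++\xi_-=R,\quad\xi_+\xi_-=12s+6 .
$$

For $s>4$ both $\xi_\pm$ are real and positive, and $\xi_+\ge R/2$.

On the invariant subspace, the largest eigenvalue has $\omega+1/\omega=s-1$ for $p=2$, and $\omega+1/\omega=s^2-2s-1$ for $p=4$. These values are smaller than $2s-1$ and $R/2$ respectively. The spectral radius thus comes from the quotient, which proves (15).
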